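# A short proof of the pointwise Krylov boundary estimate with unbounded drift and $C^{1,\mathrm{Dini}}$ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braga, Moreira and Wang proved a pointwise boundary gradient estimate for viscosity solutions of Pucci inequalities with $L^q$ coefficients, $q>n$, and $C^{1,\mathrm{Dini}}$ boundary data. We derive their theorem, with its full range of exponents, from the Aleksandrov–Bakelman–Pucci (ABP) estimate and the interior weak Harnack inequality. The idea is to measure $u-ax_n$ in the half-ball $B_r^+$ against the weight $x_n+\eta r$, for a fixed small $\eta$. One quadratic barrier and one iteration then suffice.

## 1. The theorem

Fix $n\ge2$, $0<\lambda\le\Lambda$ and $n<q<\infty$, and put $\sigma=1-n/q$. Write $x=(x',x_n)$, $B_r^+=B_r\cap\{x_n>0\}$ and $B_r'=B_r\cap\{x_n=0\}$. Let
$$\mathcal M^-(X)=\inf\{\operatorname{tr}(AX):\lambda\,\mathrm{Id}\le A\le\Lambda\,\mathrm{Id}\}.$$

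For $\gamma,f\in L^q$ with $\gamma\ge0$, we write $w\in\overline S(\gamma,f)$ if $w$ is continuous and
$$\mathcal M^-(D^2w)-\gamma|\nabla w|\le f$$
in the $L^n$-viscosity sense. We write $u\in S^*(\gamma,f)$ if both $u$ and $-u$ belong to $\overline S(\gamma,|f|)$. When $\gamma=f=0$, this agrees with the usual notion defined by $C^2$ test functions [CCKS, Proposition 2.9].

Call $\alpha\in(0,1]$ a *Krylov exponent* if there is a constant $C_\alpha$ with the following property. For every $v\in C(\overline{B_1^+})\cap S^*(0,0)$ vanishing on $B_1'$, there is $a\in\mathbb R$ such that
$$|v(x)-ax_n|\le C_\alpha\|v\|_\infty|x|^{1+\alpha}\qquad\text{in }B_{1/2}^+. \tag{1}$$

**Theorem.** *(a) Krylov exponents exist.*

*(b) Let $\alpha$ be any Krylov exponent, and let $0<\beta<\alpha$ with $\beta\le\sigma$. Let $0<d\le1$, and let $\omega:[0,d]\to[0,\infty)$ be nondecreasing, with $I=\int_0^d\omega(t)\,dt/t<\infty$. Assume that for some $\nu\in(0,1)$ and $\rho\in(0,d]$,*
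$$\omega(\nu t)\ge\nu^\beta\omega(t)\qquad\text{for }0<t\le\rho. \tag{2}$$
*Let $u\in C(\overline{B_1^+})\cap S^*(\gamma,f)$, with $\gamma,f\in L^q(B_1^+)$. Suppose that $|u-L|\le H|x|\,\omega(|x|)$ on $B_d'$, where $L$ is an affine function of $x'$ and $H\ge0$. Put*
$$N=\|u\|_\infty+\|f\|_q+|L(0)|+|\nabla L|+H,\qquad \vartheta(r)=r^\beta+\int_0^r\frac{\omega(t)}t\,dt.$$
*Then there is a unique $\Psi\in\mathbb R$ such that*
$$|\Psi|\le TN,\qquad |u(x)-L(x')-\Psi x_n|\le TN\,|x|\,\vartheta(|x|)\quad\text{in }B_d^+,$$
*and $\Psi=\partial_{x_n}u(0)$. Here*
$$T=C\rho^{-1-\beta}\,(1+\|\gamma\|_q)^{1+(1+\beta)/\sigma},\qquad C=C(n,\lambda,\Lambda,q,\alpha,\beta,\nu,I).$$

This contains the main result of Braga, Moreira and Wang [BMW, Theorem 4.3].

* Their $\alpha_{00}$ is by definition a Krylov exponent. Their $\beta_*=\min\{1-n/q,\alpha_{00}^-\}$ satisfies $\beta_*<\alpha_{00}$ and $\beta_*\le\sigma$.
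* A modulus in their class $\mathcal{DMC}(Q,\beta_*)$ satisfies our assumptions with $d=\delta_\omega$, $\nu=\delta_\omega^*/2$ and $\rho=\nu^{k_0}\delta_\omega$. They normalize the index $k_0$ to be $0$, which gives $\rho=\delta_\omega$; see the final remark.
* Their $Q$-decreasing quotient condition is not needed.

The case $q=\infty$ follows by choosing a finite $q$ with $1-n/q\ge\beta$.

## 2. Earlier proofs, and what is new

For zero boundary data and bounded coefficients, the estimate is due to Krylov [Kr]. Its usual proof is Caffarelli's simplification [GT, Theorem 9.31]. Ladyzhenskaya and Ural'tseva [LU] treated strong solutions with $L^q$ coefficients. Huang, Zhai and Zhou [HZZ] treated strong solutions of linear equations under Dini conditions on the drift. Wang [W] and Ma and Wang [MW] used barrier iterations for viscosity solutions with nonzero data and no drift, obtaining a small exponent.

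The simplest proofs I know that reach the full range of exponents follow Silvestre and Sirakov [SS]. Their scheme is used in [BMW], and in streamlined and more general forms by Lian and Zhang [LZ] and Lian, Wang and Zhang [LWZ]. A concise recent account without lower-order terms is in [Chu, §§2–3]. The scheme has two stages. First one proves, or quotes, the theorem for zero boundary data. Then one perturbs it by compactness and iterates again.

The contribution of this paper is a shorter proof with fewer ingredients. The weight $x_n$ used in the first stage cannot accommodate nonzero boundary values. The weight $x_n+\eta r$ can, and the corresponding norm still contracts from $B_r^+$ to $B_{r/2}^+$ (Lemma 2).

| Two-stage proof | This proof |
|---|---|
| Boundary Lipschitz estimate and Hopf lemma | One comparison with a quadratic polynomial |
| Two iterations over scales | One iteration |
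| Equicontinuity up to the boundary, from a separate estimate | The same comparison, with interior continuity |
| Stability theorem for $L^n$-viscosity solutions | One application of ABP |
| Compactness, to handle the data | Compactness, only to enlarge the exponent |

We solve no Dirichlet problem and quote no boundary regularity result. Sections 4 and 5 prove (a), and prove the estimate in (b) for small $\beta$, without compactness. Section 6 extends the one-step estimate to every $\beta<\alpha$.

Several ideas are borrowed. The barrier is of Caffarelli's type. Absorbing errors by ABP, and trapping a solution in a wedge up to an additive error, go back to [LU, W, MW]. Here that error is tied to the opening of the wedge, so only one size has to be tracked. Allowing a small negative part is also a feature of De Silva and Savin's proof of the boundary Harnack principle [DS]. The limiting argument in Section 6 is modelled on [SS].

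## 3. The two tools

In Sections 3 and 4, constants depend only on $n,\lambda,\Lambda,q$. We use the following standard results, in the form given by Koike and Święch [KS1, KS2]; see also [Si, Theorems 2.1 and 2.4]. In both, $w\in\overline S(\gamma,f)$ and $\|\gamma\|_q\le1$.

**ABP estimate.** If $G\subset B_1$ is open and convex and $w\in C(\overline G)$, then
$$\inf_Gw\ge\min_{\partial G}w-C\|f\|_q.$$

**Interior weak Harnack inequality.** There is $p>0$ such that, if $w\ge0$ in $B_{2r}(z)$ and $r\le1$, then
$$\Big(\frac1{|B_r|}\int_{B_r(z)}w^p\Big)^{1/p}\le C\Big(\inf_{B_r(z)}w+r\|f\|_q\Big).$$

Let $P$ be a polynomial of degree at most two with $\mathcal M^-(D^2P)\ge0$. Since $\mathcal M^-$ is superadditive, $w-P\in\overline S(\gamma,f+\gamma|\nabla P|)$. So ABP gives
$$\inf_G(w-P)\ge\min_{\partial G}(w-P)-C\Big(\|f\|_q+\|\gamma\|_q\sup_G|\nabla P|\Big). \tag{3}$$

Next, fix
$$\kappa=\frac{n\Lambda}\lambda,\qquad h=\frac1{64\kappa},\qquad K=\overline{B_{3/4}}\cap\{x_n\ge h\}.$$
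Suppose $w\ge0$ in $B_1^+$. Cover the connected set $K$ by finitely many balls of radius $h/4$ centred in $K$. If two of these balls $B,\tilde B$ overlap, then
$$\inf_{\tilde B}w\le C\|w\|_{L^p(B)}\le C\big(\inf_Bw+\|f\|_q\big).$$
Chaining these inequalities gives $\|w\|_{L^p(K)}\le C(\inf_Kw+\|f\|_q)$. Hence there is a constant $m\in(0,1]$ such that
$$w\ge h\text{ on at least half of }K\text{ in measure}\quad\Longrightarrow\quad w\ge2m-\|f\|_q\ \text{ on }K. \tag{4}$$

## 4. One barrier and one contraction

Put $\eta=mh/8$. For $0<\delta\le1$, let $\mathcal U_\delta$ be the set of functions $u\in C(\overline{B_1^+})$ that belong to some $S^*(\gamma,f)$ and satisfy
$$|u|\le x_n+\eta\ \text{ in }B_1^+,\qquad \max\Big\{\|\gamma\|_q,\ \|f\|_q,\ \sup_{B_1'}|u|\Big\}\le\delta.$$
This set is invariant under $u\mapsto-u$.

**Lemma 1.** *Let $u\in\mathcal U_\delta$ and $t\in[0,1]$. If $u+x_n+\eta\ge t$ on $K$, then*
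$$u\ge\Big(t-1-\frac m4\Big)x_n-C\delta\qquad\text{in }B_{1/2}^+.$$
*In particular, taking $t=0$ for both $u$ and $-u$, every $u\in\mathcal U_\delta$ satisfies*
$$|u|\le\Big(1+\frac m4\Big)x_n+C\delta\qquad\text{in }B_{1/2}^+. \tag{5}$$

*Proof.* At points of $B_{1/2}^+$ with $x_n\ge h$, we have $u\ge t-x_n-\eta\ge(t-1-m/8)x_n$.

Every other point has the form $y+\tau e_n$, with $y\in B'_{1/2}$ and $0<\tau<h$. In $G=B_{3/4}^+\cap\{x_n<h\}$, consider
$$\phi(x)=32\big(x_n+\kappa x_n^2-|x-y|^2\big),\qquad P=(t+\eta)\phi-\Big(1+\frac m4\Big)x_n.$$
We have $\mathcal M^-(D^2\phi)\ge64(\kappa\lambda-n\Lambda)=0$, and $32(x_n+\kappa x_n^2)\le1$ on $\overline G$. We compare $P$ with $u$ on the three parts of $\partial G$.

* On $\{x_n=0\}$, we have $\phi\le0$, so $P\le0\le u+\delta$.
* On $\{x_n=h\}$, we have $\phi\le1$ and $mh/4=2\eta$, so $P\le t-h-\eta\le u$.
* On $\{|x|=3/4\}$, we have $|x-y|\ge1/4$, so $\phi\le-1$ and $P\le-\eta-x_n\le u$.

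Since $|\nabla P|\le C$, (3) gives $u\ge P-C\delta$ in $G$. Finally, $\phi(y+\tau e_n)\ge\tau$, so $P(y+\tau e_n)\ge(t-1-m/4)\tau$. ∎

**Lemma 2.** *There is $\delta\in(0,1]$ such that every $u\in\mathcal U_\delta$ satisfies, with $a=m/2$ or $a=-m/2$,*
$$|u-ax_n|\le\Big(1-\frac m4\Big)\Big(x_n+\frac\eta2\Big)\qquad\text{in }B_{1/2}^+.$$

*Proof.* After a change of sign, we may assume $u\ge0$ on at least half of $K$. The function $w=u+x_n+\eta$ is nonnegative, belongs to $\overline S(\gamma,|f|+\gamma)$, and is at least $h$ on half of $K$. If $\delta\le m/2$, then (4) gives $w\ge m$ on $K$.

Lemma 1 with $t=m$, together with (5), now gives
$$-\Big(1-\frac{3m}4\Big)x_n-C\delta\le u\le\Big(1+\frac m4\Big)x_n+C\delta\qquad\text{in }B_{1/2}^+.$$
That is, $|u-\frac m2x_n|\le(1-\frac m4)x_n+C\delta$. It remains to choose $\delta$ so small that $C\delta\le\eta/4$. ∎

Say that $\beta>0$ is *good* if there are $\mu\in(0,1/2]$ and $\delta\in(0,1]$ such that, for every $u\in\mathcal U_\delta$, some $a\in\mathbb R$ satisfies
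$$|u-ax_n|\le\mu^\beta(x_n+\eta\mu)\qquad\text{in }B_\mu^+. \tag{6}$$
Letting $x\to\mu e_n$ shows that any such $a$ satisfies $|a|\le2/\mu$.

By Lemma 2, every $\beta\le\alpha_0:=-\log_2(1-m/4)$ is good, with $\mu=1/2$.

## 5. The iteration

**Proposition 3.** *Part (b) of the Theorem holds with the condition $\beta<\alpha$ replaced by the condition that $\beta$ is good. The constant then depends on the numbers $\mu,\delta$ in (6) instead of on $\alpha$.*

*Proof.* In this proof, $C$ may also depend on $\beta,\mu,\delta,\nu,I$.

Put $\Gamma=1+\|\gamma\|_q$. We may assume $N>0$. Replace $u$ by $(u-L)/(\Gamma N)$ and $f$ by $(|f|+\gamma|\nabla L|)/(\Gamma N)$. Then $u\in S^*(\gamma,f)$ and
$$\|u\|_\infty\le1,\qquad \|f\|_q\le1,\qquad |u|\le|x|\,\omega(|x|)\ \text{ on }B_d'.$$

*Step 1: choice of scales.* For $0<r\le s\le\rho$, choose $i\ge0$ with $\nu^{i+1}s<r\le\nu^is$. Monotonicity and (2) give
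$$\omega(r)\ge\nu^{(i+1)\beta}\omega(s)\ge\nu^\beta(r/s)^\beta\omega(s). \tag{7}$$

For a radius $R\in(0,\rho]$ to be fixed below, set
$$r_k=\mu^kR,\qquad \psi_k=\mu^{k\beta}+\max_{0\le j\le k}(r_k/r_j)^\beta\omega(r_j).$$
Since $\beta\le\sigma$, we have
$$\psi_{k+1}\ge\mu^\beta\psi_k,\qquad \omega(r_k)\le\psi_k,\qquad r_k^\sigma\le R^\sigma\psi_k. \tag{8}$$
By (7), the maximum in the definition of $\psi_k$ is at most $C\omega(t)$ for every $t\in[r_{k+2},r_{k+1}]$. Integrating against $dt/t$ and summing gives
$$\sum_{j\ge k}\psi_j\le C\Big(\mu^{k\beta}+\int_0^{r_{k+1}}\frac{\omega(t)}t\,dt\Big). \tag{9}$$
In particular, $\frac2\mu\sum_{j\ge0}\psi_j\le A$ for a constant $A\ge1$ independent of $R$, $\rho$ and $\Gamma$. Now fix
$$R=\rho\Big(\frac\delta{2A\Gamma}\Big)^{1/\sigma},\qquad M=\frac1{\eta R}.$$
Then $2A\Gamma R^\sigma\le\delta$ and $1/M\le R\le\delta$.

*Step 2: induction.* We construct numbers $a_k$, with $a_0=0$, such that
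$$|u-a_kx_n|\le M\psi_k(x_n+\eta r_k)\ \text{ in }B_{r_k}^+,\qquad |a_{k+1}-a_k|\le\frac{2M}\mu\psi_k. \tag{10}$$
The first inequality holds for $k=0$, because $M\psi_0\eta R\ge1$.

Suppose $a_0,\dots,a_k$ have been constructed. Then $|a_k|\le AM$. The function
$$v(x)=\frac{u(r_kx)-a_kr_kx_n}{M\psi_kr_k}$$
satisfies $|v|\le x_n+\eta$ in $B_1^+$. It belongs to $S^*(\gamma_k,f_k)$, where
$$\gamma_k(x)=r_k\gamma(r_kx),\qquad f_k(x)=\frac{r_k\,(f+|a_k|\gamma)(r_kx)}{M\psi_k}.$$
By (8),
$$\|\gamma_k\|_q\le\Gamma R^\sigma\le\delta,\qquad \|f_k\|_q\le R^\sigma\Big(\frac1M+A\Gamma\Big)\le\delta,\qquad \sup_{B_1'}|v|\le\frac1M\le\delta.$$
So $v\in\mathcal U_\delta$. Take $a$ from (6) applied to $v$, and set $a_{k+1}=a_k+M\psi_ka$. Scaling back, and using $\mu^\beta\psi_k\le\psi_{k+1}$ and $|a|\le2/\mu$, completes the induction.

*Step 3: conclusion.* By (10), the $a_k$ converge to a number $\Psi$ with $|\Psi|\le AM$.

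Let $x\in B_d^+$. If $r_{k+1}\le|x|<r_k$, then (9) and (10) give
$$|u(x)-\Psi x_n|\le CM|x|\sum_{j\ge k}\psi_j\le CMR^{-\beta}|x|\,\vartheta(|x|).$$
If $|x|\ge R$, then $1\le M|x|$, and so
$$|u(x)-\Psi x_n|\le(1+A)M|x|\le CMR^{-\beta}|x|^{1+\beta}.$$

We have $MR^{-\beta}\le C\rho^{-1-\beta}\Gamma^{(1+\beta)/\sigma}$. Undoing the normalization therefore gives both estimates with the stated $T$.

Finally, $u(0)=L(0)$ and $\vartheta(r)\to0$ as $r\to0$. Taking $x=re_n$ shows that any $\Psi$ satisfying the estimate equals $\partial_{x_n}u(0)$. This also proves uniqueness. ∎

**Proof of part (a).** Apply Proposition 3 with $q=2n$, $\beta=\min\{\alpha_0,1/2\}$, $d=\rho=1$ and $\nu=1/2$, and with $\gamma,f,L,H,\omega$ all zero. This gives (1) with exponent $\beta$. ∎

## 6. The full range of exponents

Part (b) follows from Proposition 3 and the next lemma.

**Lemma 4.** *If $\alpha$ is a Krylov exponent, then every $\beta\in(0,\alpha)$ is good, with $\mu$ and $\delta$ depending only on $n,\lambda,\Lambda,q,\alpha,\beta$.*

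*Proof.* The constant $C_\alpha$ in (1) can be taken to depend only on $n,\lambda,\Lambda,\alpha$. Fix $\mu\le1/8$ with $16C_\alpha\mu^{\alpha-\beta}\le\eta/2$. If no $\delta$ works for this $\mu$, there are $u_j\in\mathcal U_{1/j}$ for which (6) fails for every $a$.

Let $B_{2r}(z)\subset B_1^+$. One of the functions $\sup_{B_{2r}(z)}u_j-u_j$ and $u_j-\inf_{B_{2r}(z)}u_j$ is at least $\frac12\operatorname{osc}_{B_{2r}(z)}u_j$ on half of $B_r(z)$. The weak Harnack inequality therefore gives
$$\operatorname{osc}_{B_r(z)}u_j\le\theta\operatorname{osc}_{B_{2r}(z)}u_j+r,$$
with a fixed $\theta<1$. Hence the $u_j$, which are uniformly bounded, are locally equicontinuous. A subsequence converges locally uniformly in $B_1^+$ to a function $v$.

By (5), $|u_j|\le2x_n+C/j$ in $B_{1/2}^+$. So $|v|\le2x_n$ there, $v$ extends continuously by zero to $B'_{1/2}$, and the convergence is uniform in $B_{1/4}^+$.

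We claim that $v\in S^*(0,0)$. Otherwise, after a change of sign, there are a quadratic polynomial $P$ with $\mathcal M^-(D^2P)>0$ and a ball $B\Subset B_1^+$, with centre $z$, such that
$$(v-P)(z)<\min_{\partial B}(v-P).$$
But (3) gives $(u_j-P)(z)\ge\min_{\partial B}(u_j-P)-C_P/j$, with $C_P$ independent of $j$. Letting $j\to\infty$ gives a contradiction, which proves the claim.

Apply (1) to $v(x/4)$. This yields $a\in\mathbb R$ with
$$|v-ax_n|\le16C_\alpha\mu^{1+\alpha}\le\tfrac12\eta\mu^{1+\beta}\qquad\text{in }B_\mu^+.$$
For large $j$ in the subsequence, it follows that $|u_j-ax_n|\le\eta\mu^{1+\beta}$ in $B_\mu^+$. Thus $u_j$ satisfies (6), a contradiction. ∎

This completes the proof of the Theorem.

**Remark on the index $k_0$.** If $k_0$ is not normalized as in [BMW], our constant depends on it through $\rho$. This is unavoidable, even for the Laplacian in the plane.

Let $U$ be the bounded harmonic function in the upper half-plane with boundary values $y_1|y_1|(1-|y_1|)_+$. With $\zeta=y_1+iy_2$, the function $U+\frac2\pi\operatorname{Im}(\zeta^2\log\zeta)$ has polynomial boundary values near $0$, so it is smooth there. Hence $U-\partial_2U(0)y_2$ is not $O(|y|^2)$.

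For $0<s<1$, put
$$\ell=1+\log(1/s),\qquad u(x)=\frac s\ell\,U(x/s),\qquad \omega(t)=\frac{\min\{t/s,1\}}\ell.$$
With $d=1$ and $L=0$, we have $I=1$, and we may take $H=1$, so that $N\le2$. For small $\tau$, replace $\omega$ on $[0,\tau]$ by $\omega(\tau)(t/\tau)^\beta$, and divide by a factor $1+o(1)$ to keep $I=1$. The resulting modulus lies in $\mathcal{DMC}(1,\beta)$, with $\delta_\omega^*=1/2$ and $k_0$ large. If $T$ were independent of $k_0$, letting $\tau\to0$ would give
$$|U(y)-\partial_2U(0)y_2|\le2T|y|\big(\ell s^\beta|y|^\beta+|y|\big)\qquad\text{in }B_1^+.$$
Letting $s\to0$ gives a contradiction.
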